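\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title{Branching sub-Riemannian geodesics from two calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mietton and Rizzi discovered that normal minimizing geodesics of a
sub-Riemannian manifold can branch. We give a proof in which minimality is
just the Cauchy--Schwarz inequality: for a suitable rank two structure on
$\R^3$, each of two branches is calibrated by a coordinate function. These
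branches minimize for all time. We also recover the description of branching
by jumps of the corank, and the uniform minimality of families of branches.
The same construction then realizes every corank function in rank two.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two shortest paths branch when they share an initial arc and then separate.
This never happens on a Riemannian manifold, where a geodesic is determined by
its initial velocity. Normal geodesics of a sub-Riemannian manifold also obey
a smooth differential equation, but its initial datum is a covector, and
different covectors may produce the same curve for a while.

Mietton and Rizzi \cite{MR} showed that this does lead to branching of
strictly normal minimizing geodesics, already for a rank two structure on
$\R^3$. They also proved that the branching times of a normal geodesic are the
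jumps of its corank, that a compact family of branches minimizes on a common
interval, and that every nonincreasing left-continuous function $[0,1]\to\N$
is a corank function (see Section~\ref{s:sr} for the terminology).

Their method is to fix a structure, find the branches by means of the
Hamiltonian flow, and prove that short arcs minimize by constructing fields of
extremals around them. This note proceeds in the opposite order. We first
choose the functions that will certify minimality, and use them as
coordinates. The existence proof is then short enough to be given at once.

\subsection{Branching and calibrations}\label{s:cal}

Let $V=(\cos\varphi,\sin\varphi)$ be a smooth unit vector field on the
Euclidean plane. Consider on $\R^3$ the orthonormal frame
\begin{equation}\label{eq:frame}
X=\partial_x+\cos\varphi\,\partial_z,\qquad
Y=\partial_y+\sin\varphi\,\partial_z .
\end{equation}
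A horizontal curve consists of a plane curve $c=(x,y)$ and a function $z$ with
$\dot z=V(c)\cdot\dot c$, and its length is the Euclidean length of $c$. Hence
\begin{equation}\label{eq:cal}
\dot x\le|\dot c|,\qquad \dot z\le|\dot c| .
\end{equation}
Equality holds for the integral curves of $(1,0)$ in the first case, and for
those of $V$ in the second. So we only need a field $V$ which equals $(1,0)$
along half of a line. Take
\begin{equation}\label{eq:phi}
\varphi(x,y)=y+\theta(x),\qquad
\theta(x)=\begin{cases}0,&x\le0,\\ e^{-1/x},&x>0.\end{cases}
\end{equation}
Let $c_0(t)=(t,0)$, let $c_1$ be the integral curve of $V$ with $c_1(0)=0$,
and let $\gamma_0,\gamma_1:\R\to\R^3$ be the horizontal curves over them which
pass through the origin at time $0$.

\begin{theorem}\label{t:main}
The structure given by \eqref{eq:frame} and \eqref{eq:phi} is
bracket-generating. Every segment of $\gamma_0$ or $\gamma_1$ is the unique
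length minimizer between its endpoints, up to reparametrization. The two
curves coincide on $(-\infty,0]$, and their restrictions to $(0,\infty)$ have
disjoint images. Both are strictly normal on $[-T,T]$ for every $T>0$.
\end{theorem}

\begin{proof}
We have $[X,Y]=B\,\partial_z$ and $[Y,[X,Y]]=(\partial_yB)\,\partial_z$, where
\[
B=\theta'\cos\varphi+\sin\varphi,\qquad
B^2+(\partial_yB)^2=1+\theta'^2>0 .
\]
Thus the structure is bracket-generating.

By \eqref{eq:cal}, the length of a horizontal curve is at least the increment
of $z$ between its endpoints. For a unit-speed curve, equality holds exactly
when $\dot c=V(c)$. So the segments of $\gamma_1$ are unique minimizers. The
same holds for $\gamma_0$, with $x$ and $(1,0)$ in place of $z$ and $V$.

Now $V(t,0)=(1,0)$ if and only if $t\le0$. Therefore $\gamma_0=\gamma_1$ on
$(-\infty,0]$, but on no interval $[0,t]$ with $t>0$. They cannot meet again,
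since this would give two different minimizers from the origin to the meeting
point.

It remains to identify the type of the two curves. A unit-speed horizontal
curve is normal when the curvature of $c$ is $\alpha B(c)$ for a constant
$\alpha$, and abnormal when $B(c)\equiv0$ (this classical computation is
repeated in Lemma~\ref{l:plane}). The curvature of $c_0$ is $0$, and that of
$c_1$ is $V\cdot\nabla\varphi=B$, so both are normal. If $B$ vanished along
one of them on $[0,T]$, that arc would be the straight segment $(t,0)$. But
$B(t,0)>0$ for $t>0$, since $\theta'(t)>0$ and $0<\theta(t)<1$.
\end{proof}

\subsection{Earlier work}

The function $B$ is the magnetic field in Montgomery's description of
geodesics \cite{Mont1,Mont2}. The mechanism of branching, a field vanishing on
only half of a straight line, is the one found in \cite{MR}; its magnetic
formulation, in Section~1.1 of that paper, is credited there to the referee.
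Calibrations are classical, and the device which turns the integral curves of
a given vector field into minimizers is a relative of Ma\~n\'e's Lagrangian
$\frac12|\dot c-V(c)|^2$ \cite{Mane}. Our contribution is to combine these
ideas in the frame \eqref{eq:frame}. Both versions of the example in \cite{MR}
need the local minimality theorem for normal geodesics, and yield branching of
short minimizing arcs. Theorem~\ref{t:main} needs no such result, and yields
branching of entire minimizing lines.

Later work has dealt with the harder problem, raised in \cite{MR} and not
treated here, of branching for strictly abnormal geodesics. Rossi, Schiavoni
Piazza and Socionovo \cite{RSS} solved it by a detailed study of competitors
in a polynomial structure. Rizzi, Sigalotti and Tedesco \cite{RST} obtained
continuous families, using the minimality of short regular abnormal arcs.
Cavallucci, Le Donne and Nicolussi Golo \cite{CLN} describe nonsmooth
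branching families in Carnot groups, based on scale-dependent approximate
calibrations.

\subsection*{Structure of the paper}
The remaining sections prove the other results of \cite{MR} mentioned above.
Section~\ref{s:sr} fixes the notation. Section~\ref{s:branch} contains the
corank criterion, where we keep the linear algebra argument of \cite{MR}, and
uniform minimality, where a Taylor estimate replaces the fields of extremals
and the quantitative inverse function theorem. In Section~\ref{s:family} we
place $\gamma_0$ and $\gamma_1$ in a one-parameter family of branches. In
Section~\ref{s:multiple} we prescribe the corank function by using several
vector fields $V$.

\section{Sub-Riemannian structures}\label{s:sr}

Our setting is that of \cite{ABB,MR}. Let $X_1,\dots,X_m$ be smooth
bracket-generating vector fields, not necessarily independent, on a connected
manifold $M$. Write $X_u=\sum u_iX_i$ for $u\in\R^m$. An absolutely continuous
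curve $\gamma$ is \emph{horizontal} if $\dot\gamma=X_u(\gamma)$ for an $L^2$
function $u$. We always use the \emph{minimal control}, for which $u(t)$ is
orthogonal to the kernel of $v\mapsto X_v(\gamma(t))$. The \emph{speed} of
$\gamma$ is $|u|$ and its \emph{length} is $\int|u|$. As in \cite{MR}, the
resulting distance is assumed complete.

\subsection{Lifts and corank}

An \emph{adjoint lift} of $\gamma$ is a curve $p(t)\in T^*_{\gamma(t)}M$ which
solves, in coordinates, the linear equation
\begin{equation}\label{eq:adj}
\dot p=-p\,DX_u(\gamma).
\end{equation}
Adjoint lifts form a vector space, identified with any one of the fibres
$T^*_{\gamma(t)}M$ by evaluation. Define $h(p)\in\R^m$ by
$h(p)\cdot v=\langle p,X_v\rangle$. An adjoint lift is \emph{normal} if
$h(p)=u$, and \emph{abnormal} if $h(p)=0$ and $p\ne0$. A curve with a normal
lift is a \emph{normal geodesic}; it is \emph{strictly normal} if it has no
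abnormal lift.

Since $h(p)$ is orthogonal to every $v$ with $X_v=0$, the normal lifts are
exactly the solutions of Hamilton's equations for $H=\frac12|h|^2$. In
particular, normal geodesics have constant speed, and each initial covector
determines one. By completeness it is defined for all time.

For a horizontal curve $\gamma:[0,1]\to M$ set
\[
K_t=\{\text{adjoint lifts $a$ of $\gamma$ such that $h(a)=0$ on $[0,t]$}\}.
\]
The \emph{corank function} of $\gamma$ is $t\mapsto\dim K_t$. At $t=0$ it is
the corank of the distribution at $\gamma(0)$. For $t>0$ it is the corank of
the differential of the end-point map $u\mapsto\gamma(t)$, which is the
definition used in \cite{MR}. Indeed, this differential sends $w$ to $\xi(t)$,
where $\dot\xi=DX_u(\gamma)\xi+X_w(\gamma)$ and $\xi(0)=0$. For any adjoint
lift $a$, equation \eqref{eq:adj} gives
$\langle a(t),\xi(t)\rangle=\int_0^th(a)\cdot w$. So $a(t)$ annihilates the
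image if and only if $a\in K_t$.

\subsection{Structures over the plane}

All our examples are defined on $\R^2\times\R^k$ by a bracket-generating frame
\begin{equation}\label{eq:PQ}
X=\partial_x+\sum_{j=1}^kP_j(x,y)\,\partial_{z_j},\qquad
Y=\partial_y+\sum_{j=1}^kQ_j(x,y)\,\partial_{z_j}.
\end{equation}
Here $[X,Y]=\sum B_j\partial_{z_j}$ with $B=\partial_xQ-\partial_yP$, and the
control of a horizontal curve is the velocity of its projection $c$ to $\R^2$.
Since $P$ and $Q$ are bounded on discs, sub-Riemannian balls are bounded in
$\R^{k+2}$, so these structures are complete. Let $J(u_1,u_2)=(-u_2,u_1)$.

\begin{lemma}[cf.\ \cite{Mont1,Mont2}]\label{l:plane}
A unit-speed horizontal curve of \eqref{eq:PQ} is normal if and only if
$\ddot c=(\alpha\cdot B(c))J\dot c$ for some $\alpha\in\R^k$. For $t>0$,
\[
K_t\cong\{\alpha\in\R^k:\ \alpha\cdot B(c)=0\text{ on }[0,t]\}.
\]
\end{lemma}

\begin{proof}
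Equation \eqref{eq:adj} says that
$\frac{d}{dt}\langle p,Z\rangle=\langle p,[X_u,Z]\rangle$ for every vector
field $Z$. In the frame $X,Y,\partial_{z_1},\dots,\partial_{z_k}$, this means
that the numbers $\alpha_j=\langle p,\partial_{z_j}\rangle$ are constant and
that $\dot h=(\alpha\cdot B(c))J\dot c$. Now put $h=\dot c$, respectively
$h=0$.
\end{proof}

\section{Branching of normal geodesics}\label{s:branch}

In this section the structure is arbitrary, and $\gamma:[0,1]\to M$ is a
normal geodesic with normal lift $p$.

\begin{definition}
We say that $\gamma$ \emph{branches} at $t\in(0,1)$ if some normal geodesic
agrees with $\gamma$ on $[0,t]$, but on no interval $[0,s]$ with $s>t$.
\end{definition}

For an adjoint lift $a$ of $\gamma$, let $\gamma^a$ be the normal geodesic
with initial covector $p(0)+a(0)$. Every normal geodesic from $\gamma(0)$ has
this form.

\begin{theorem}\label{t:jump}
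The geodesic $\gamma$ branches at $t\in(0,1)$ exactly when its corank function
is discontinuous at $t$.
\end{theorem}

\begin{proof}
For $s>0$, we have $\gamma^a=\gamma$ on $[0,s]$ if and only if the adjoint
lift $p+a$ is normal on $[0,s]$, that is, if and only if $a\in K_s$. Thus
$\gamma$ branches at $t$ exactly when $K_t\ne\bigcup_{s>t}K_s$. The spaces
$K_s$ are nested and finite-dimensional, so they are constant on a small open
interval on each side of $t$. Their value on the left is
$\bigcap_{s<t}K_s=K_t$, by continuity of $h(a)$, and their value on the right
is $\bigcup_{s>t}K_s$.
\end{proof}

In particular, a strictly normal geodesic ($K_1=0$) branches if and only if
$\gamma|_{[0,t]}$ is abnormal for some $t>0$, and the largest such $t$ is its
last branching time.

The geodesics $\gamma^a$ with $a\in K_t$ pass through $\gamma(t)$ at time $t$,
with covectors $p(t)+a(t)$. So the next theorem shows that, when $a$ ranges
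over a compact subset of $K_t$, they are all unique minimizers on a common
interval $[t-\varepsilon,t+\varepsilon]$. The proof weighs a gain $\|w\|_2^2$
against an error of order $\varepsilon\|w\|_2^2$, where $w$ is the difference
of two controls. J\'o\'zwikowski and Respondek \cite{JR} obtained local
minimality from this balance, through estimates along a homotopy of curves.
Here it comes from a single identity.

\begin{theorem}\label{t:uniform}
Let $o\in M$ and let $\Lambda\subset T_o^*M$ be compact. There is
$\varepsilon>0$ such that every normal geodesic with initial covector in
$\Lambda$, restricted to $I=[-\varepsilon,\varepsilon]$, is the unique length
minimizer between its endpoints, up to reparametrization.
\end{theorem}

\begin{proof}
Fix a closed coordinate ball $U$ centred at $o$. All bounds and smallness
conditions below depend only on $U$, $\Lambda$ and the frame. For small
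$\varepsilon$, each of the geodesics $\gamma$ in question stays in $U$ on $I$,
with bounded lift $p$ and bounded control $u=h(p)$.

Let $q$ be a horizontal curve with the same endpoints as $\gamma|_I$ and no
greater length. Parametrize it on $I$ with constant speed, so that its control
$v$ satisfies $|v|\le|u|$. It starts at Euclidean distance $O(\varepsilon)$
from $o$ and has bounded Euclidean speed while in $U$, so it too stays in $U$
if $\varepsilon$ is small. Put $\xi=q-\gamma$ and $w=v-u$. By \eqref{eq:adj}
and $\langle p,X_w(\gamma)\rangle=u\cdot w$,
\begin{align*}
\dot\xi&=X_u(q)-X_u(\gamma)+X_w(q),\\
\tfrac{d}{dt}\langle p,\xi\rangle-u\cdot w
&=\langle p,X_u(q)-X_u(\gamma)-DX_u(\gamma)\xi\rangle
+\langle p,X_w(q)-X_w(\gamma)\rangle .
\end{align*}
By Taylor's formula, the right-hand sides are bounded in norm by
$C(|\xi|+|w|)$ and $C|\xi|(|\xi|+|w|)$ respectively. Let
$N=\int_I(|\xi|+|w|)$. Since $\xi$ vanishes at both ends of $I$, integration
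gives
\[
\max_I|\xi|\le CN,\qquad \Bigl|\int_Iu\cdot w\Bigr|\le C^2N^2 .
\]
The first bound implies $N\le2\varepsilon CN+\|w\|_1$. If
$4\varepsilon C\le1$, we get $N^2\le4\|w\|_1^2\le8\varepsilon\|w\|_2^2$, and
so
\[
0\ge\|v\|_2^2-\|u\|_2^2=\|w\|_2^2+2\int_Iu\cdot w
\ge(1-16C^2\varepsilon)\|w\|_2^2 .
\]
For $16C^2\varepsilon<1$ this forces $w=0$, hence $q=\gamma$.
\end{proof}

\section{A family of branching strictly normal geodesics}\label{s:family}

We return to the structure of Theorem~\ref{t:main}. For $\alpha\in\R$, let
$c_\alpha$ solve
\begin{equation}\label{eq:family}
\ddot c=\alpha B(c)J\dot c,\qquad c(0)=0,\qquad\dot c(0)=(1,0).
\end{equation}
It has unit speed and is therefore defined on $\R$. The horizontal curve
$\gamma_\alpha$ over $c_\alpha$ with $\gamma_\alpha(0)=0$ is normal by
Lemma~\ref{l:plane}. For $\alpha=0,1$ we recover the two lines of
Theorem~\ref{t:main}. For the other values we claim, like \cite{MR}, only the
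minimality of short arcs.

\begin{proposition}\label{p:family}
The geodesics $\gamma_\alpha$ coincide on $(-\infty,0]$, and have the
following properties.
\begin{enumerate}
\item On every interval $[0,T]$ with $T>0$, they are strictly normal and
pairwise distinct.
\item For $\alpha$ in a compact set, they are unique minimizers on a common
interval $[-\varepsilon,\varepsilon]$.
\item The map $(t,\alpha)\mapsto\gamma_\alpha(t)$ is an embedding near each
point $(t,0)$ with $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $B(t,0)$ is zero for $t\le0$ and positive for $t>0$. By the first
fact, $(t,0)$ solves \eqref{eq:family} on $(-\infty,0]$ for every $\alpha$. By
the second, $B(c_\alpha)$ cannot vanish identically on $[0,T]$, since
\eqref{eq:family} would then give $c_\alpha(t)=(t,0)$ there. So
$\gamma_\alpha|_{[0,T]}$ is strictly normal, and it determines $\alpha$
through \eqref{eq:family}. This proves (1).

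The initial covector of $\gamma_\alpha$ has components $(1,0,\alpha)$ on
$X,Y,\partial_z$, so (2) follows from Theorem~\ref{t:uniform}.

Finally, the second component $\eta$ of $\partial_\alpha c_\alpha|_{\alpha=0}$
satisfies $\ddot\eta(t)=B(t,0)$ and $\eta(0)=\dot\eta(0)=0$. Thus $\eta(t)>0$
for $t>0$. As $\dot c_0=(1,0)$, the map $(t,\alpha)\mapsto c_\alpha(t)$ is a
local diffeomorphism at $(t,0)$, which gives (3).
\end{proof}

\begin{remark}
This proof uses only the sign of $B(t,0)$, so it also covers the
Martinet--Heisenberg gluing of \cite[Section~4]{MR}. After exchanging $x$ with
$y$ and reversing $z$, that structure is \eqref{eq:PQ} with $k=1$, $Q=0$ and
$P=-y\chi(x)-y^2\chi(1-x)$, where the cutoff $\chi$ is zero on $(-\infty,0]$
and positive elsewhere. There $B(t,0)=\chi(t)$.
\end{remark}

\section{Normal geodesics with prescribed branching}\label{s:multiple}

We saw in the proof of Theorem~\ref{t:jump} that a corank function is
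nonincreasing and left-continuous. In \cite{MR} every such function $f$ is
realized on a product of dimension $3f(0)$ and rank $2f(0)$. We keep a single
plane, and add one calibrating coordinate for each unit of corank.

\begin{theorem}\label{t:multiple}
Let $f:[0,1]\to\N$ be nonincreasing and left-continuous, and let $k=f(0)$.
There are a complete rank two structure on $\R^{k+2}$ and a normal geodesic
$\gamma$, minimizing on all of $\R$, such that $\gamma|_{[0,1]}$ has corank
function $f$. At each jump of $f$ in $(0,1)$, a normal geodesic minimizing on
all of $\R$ branches from $\gamma$.
\end{theorem}

\begin{proof}
For $j=1,\dots,k$ let $t_j=\max\{t:f(t)\ge j\}$, which exists by
left-continuity. Then $f(t)=\#\{j:t\le t_j\}$. With $\theta$ as in
\eqref{eq:phi}, consider the frame \eqref{eq:PQ} given by
\[
(P_j,Q_j)=V_j=(\cos\varphi_j,\sin\varphi_j),\qquad
\varphi_j=jy+\theta_j(x),\qquad\theta_j(x)=\theta(x-t_j)^j .
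\]
Then $B_j=\theta_j'\cos\varphi_j+j\sin\varphi_j$ and
$\partial_y^2B_j=-j^2B_j$. So the summands of $[X,Y]=\sum B_j\partial_{z_j}$
are eigenvectors of $(\operatorname{ad}Y)^2$ with distinct eigenvalues, and
each of them belongs to the Lie algebra generated by $X$ and $Y$. So does
$[Y,B_j\partial_{z_j}]=(\partial_yB_j)\partial_{z_j}$. Since
$B_j^2+j^{-2}(\partial_yB_j)^2=j^2+\theta_j'^2>0$, the structure is
bracket-generating.

Let $\gamma$ be a horizontal curve over the line $(t,0)$. It is normal by
Lemma~\ref{l:plane}, and it minimizes because $\dot x\le|\dot c|$ on
horizontal curves. The integral curve of $V_j$ through $(t_j,0)$ at time $t_j$
agrees with that line up to time $t_j$ and no longer, since $V_j(t,0)=(1,0)$
exactly for $t\le t_j$. Its curvature is $V_j\cdot\nabla\varphi_j=B_j$. So the
horizontal curve over it through $\gamma(t_j)$ is normal, and it minimizes
because $\dot z_j\le|\dot c|$ on horizontal curves. This gives the required
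branches.

It remains to compute the corank. The function $b_j(x)=B_j(x,0)$ vanishes for
$x\le t_j$, and
\[
b_j(t_j+s)\sim js^{-2}e^{-j/s}\qquad\text{as }s\downarrow0 .
\]
Given $\alpha\in\R^k\setminus\{0\}$, choose $i$ among the indices with
$\alpha_i\ne0$ so that $(t_i,i)$ is lexicographically least. Then
$\sum\alpha_jb_j$ vanishes on $[0,t_i]$, and is asymptotic to $\alpha_ib_i$ as
$x\downarrow t_i$. Hence, for $t>0$, this sum vanishes on $[0,t]$ if and only
if $\alpha$ is supported in $\{j:t\le t_j\}$. Lemma~\ref{l:plane} gives
$\dim K_t=f(t)$ for $t>0$, and $\dim K_0=k=f(0)$.
\end{proof}

\end{document}
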